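# Base change for Real Johnson–Wilson cohomology without a spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitchloo, Lorman and Wilson proved that $ER(n)^*(Z)$ is obtained from $E(n)^*(Z)$ by base change when $Z$ belongs to a Landweber flat real pair. Their proof rests on a page-by-page calculation of the Bockstein spectral sequence of a point. We give a short proof that uses no spectral sequence and no such calculation. The same argument, dualized, shows that the factorization condition in the definition of a real pair is redundant. This shortens the applications to Eilenberg–Mac Lane spaces and covers of $BO$, and extends base change to $BO\langle 8\rangle$ at every height.

## 1. Introduction

### The theorem

Let $G=\mathbb Z/2$, let $\sigma$ be its sign representation, and put $\rho=1+\sigma$. Fix $n\ge1$. Write $E=E(n)$ for Johnson–Wilson theory at the prime 2, $\mathbb E$ for its Real form [HK], and $ER=\mathbb E^G$.

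Throughout, $Z$ is a nonempty CW complex of finite type with trivial action. As in [KLW, Remark 2.12], the three theories are 2-completed when $\lim^1$ of the $BP$-cohomology of the skeleta of $Z$ is nonzero. Our arguments apply in both cases.

For a $G$-space $Y$, the $RO(G)$-graded cohomology $\mathbb E^\star(Y)$ is naturally a commutative algebra over the coefficients of Real bordism [KLW2]. Forgetting the action gives a ring map
$$r:\mathbb E^{*\rho}(Y)\longrightarrow E^{2*}(Y).$$
There is a unit $y\in\pi_{\lambda+\sigma}\mathbb E$ with underlying class $v_n^{2^n-1}$, where $\lambda=2^{n+2}(2^{n-1}-1)+1$ [KW07]. For $z\in\mathbb E^{k\rho}(Y)$, the class $\hat z=y^kz$ has integer degree $k(1-\lambda)$.

A *Landweber flat real pair* [KLW, Definition 2.9] is a $G$-map $f:Z\to Y$ such that $r$ is bijective for $Y$, the 2-completed $BP$-cohomology of $Z$ is Landweber flat, and:

* **(i)** $f^*:E^*(Y)\to E^*(Z)$ is onto;
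* **(ii)** the map $E^{2*}(Y)\to ER^*(Z)$ given by $z\mapsto f^*\widehat{r^{-1}z}$ equals $\varphi f^*$ for some map $\varphi:E^{2*}(Z)\to ER^*(Z)$.

When $n=1$, the domains in (ii) are restricted to degree 0. Write $\hat E^*(Z)$ for the image of $\varphi$, and $\hat E^*$ for the corresponding ring for a point.

**Theorem A** ([KLW, Theorem 2.10]). *Let $(Y,Z)$ be a Landweber flat real pair, with $E^*(Z)$ concentrated in even degrees. Then $\varphi$ is injective, and multiplication is an isomorphism of algebras*
$$ER^*\otimes_{\hat E^*}\hat E^*(Z)\xrightarrow{\ \cong\ }ER^*(Z).\tag{1}$$

Evenness is not an added restriction. It is the standing hypothesis of [KLW, Definition 1.1], to which their theorem refers, and their proof uses it. Without it, $Y=Z=S^7$ would be a counterexample for $n=1$.

### Previous work

Kitchloo and Wilson [KW15] treated $Z=BO(q)$. Laures and Olbermann [LO] proved analogous results for $TMF_0(3)$, for $BSpin$ and, $K(2)$-locally, for $BO\langle8\rangle$.

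The only proof of Theorem A that I know of is the one in [KLW]. It has three stages:

1. Determine every page and differential of the Bockstein spectral sequence of a point, using Hu and Kriz's calculation of the coefficients [KW15, §3].
2. Show inductively that every page is a comodule and every differential is a comodule map. Tensoring with a Landweber flat module then gives a spectral sequence [KW15, §4].
3. Compare that spectral sequence with the one for $Z$.

Hill and Meier's Real Landweber exact functor theorem [HM, Theorem 3.6] is closely related, and our comparison of homology theories is in its spirit. Its base change statement assumes that the spectrum is strongly even. That is not among the hypotheses here, and we do not use their theorem.

### What is new

Section 3 proves Theorem A without any of the three stages. The idea is to smash with Real bordism. This makes the Landweber flat module flat, so the base change map becomes a map of homology theories, which can be checked on a free cell. The original map is a retract of the new one. We use no information about $\mathbb E^\star$ beyond the product and the unit $y$ needed to state the theorem.

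Dualizing the argument gives a stronger result.

**Theorem B.** *Suppose that $E^*(Z)$ is even and Landweber exact. If $r:\mathbb E^{*\rho}(Z)\to E^{2*}(Z)$ is onto, then it is bijective, and the conclusion of Theorem A holds with $\varphi(z)=\widehat{r^{-1}z}$.*

Condition (i) makes $r$ onto for $Z$, so condition (ii) can be deleted from Theorem A. It also follows that $\hat E^*(Z)$ does not depend on $Y$, contrary to [KLW, Remark 2.11]. Laures and Olbermann had observed such uniqueness of lifts for $BSpin$.

**Theorem C.** *For all $n,m,e\ge1$, the hypotheses of Theorem B, and hence (1), hold for*
$$K(\mathbb Z,2m+1),\quad K(\mathbb Z/2^e,2m),\quad K(\mathbb Z/2,m),\quad BO,\quad BSO,\quad BSpin,\quad \widetilde{BSpin},\quad BO\langle8\rangle .$$
*Here $\widetilde{BSpin}$ is the fibre of $p_1:BSpin\to K(\mathbb Z,4)$.*

For the first seven entries, (1) is [KLW, Theorem 1.3]. For $BO\langle8\rangle$ and $n>2$ it is left open in [KLW, Remark 5.6]. Our proof quotes published nonequivariant calculations, as theirs does. It does not need their second auxiliary space, equivariant null-homotopies, or exact sequences of completed algebras, which served to verify (ii).

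## 2. Three standard facts

For a genuine $G$-spectrum $X$ with underlying spectrum $X^u$, put
$$DX=\bigoplus_{k\in\mathbb Z}[S^{k\rho},X]^G,\qquad UX=\bigoplus_{k\in\mathbb Z}\pi_{2k}X^u ,$$
and let $r:DX\to UX$ be the forgetful map. Let $R$ be the 2-local Real bordism spectrum, and put
$$L=UR=\pi_*MU_{(2)},\qquad W=U(R\wedge R)=\pi_*(MU\wedge MU)_{(2)}.$$
Then $W$ is an $L$-bimodule, free on each side. All modules over $L$ are graded.

**(F1) The Real orientation** ([Ar], [HK, §2]). The formal group law of the Real orientation gives a ring map $L\to DR$. The isomorphism between the two laws on $R\wedge R$ gives a ring map $W\to D(R\wedge R)$. These maps are sections of $r$ and respect both units. A basis of $W$ as a left $L$-module splits $R\wedge R$ into a wedge of left $R$-modules $\Sigma^{k\rho}R$, and likewise on the right. Consequently, for every $G$-spectrum $T$ and $R$-module $X$, multiplication gives isomorphisms
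$$D(T\wedge R)\otimes_LW\cong D(T\wedge R\wedge R),\qquad W\otimes_LDX\cong D(R\wedge X).\tag{2}$$

**(F2) Geometric fixed points.** Let $a:S^0\to S^\sigma$ be the inclusion, so that smashing with $\tilde EG=S^{\infty\sigma}$ inverts $a$. Then $a^kv_n=0$ in $\pi_\star R$ for some $k$.

Here is the reason. The geometric fixed points of $R$ are $MO$, and the Real orientation becomes the usual orientation of real line bundles [HK]. The square of a real line bundle is trivial, so the 2-series vanishes over $\pi_*MO$. The class $v_n$ lies in the ideal generated by the coefficients of the 2-series. It therefore vanishes once $a$ is inverted.

**(F3) Landweber's theorem.** An $L$-module $M$ is *Landweber exact* if each $v_i$ acts injectively on $M/(v_0,\dots,v_{i-1})M$, where $v_0=2$. In that case $-\otimes_LM$ is exact on $W$-comodules [La]. (See [MR] for the passage from finitely presented comodules to all comodules.)

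The functor $-\otimes_LW$ from modules to comodules is also exact. Composing the two shows that **$W\otimes_LM$ is a flat left $L$-module**. This reformulation is well known; compare [HS, Lemma 2.2].

## 3. Proof of Theorem A

Call an $R$-module $X$ *admissible* if $v_n$ acts on it as an equivalence, $\pi_*X^u$ is even, and $M=UX$ is Landweber exact.

**Proposition 1.** *Let $X$ be admissible, and let $s:M\to DX$ be an $L$-linear section of $r$. For every $G$-spectrum $T$, the map*
$$\nu_T:D(T\wedge R)\otimes_LM\longrightarrow D(T\wedge X),\qquad z\otimes m\longmapsto z\cdot s(m),$$
*is an isomorphism. In particular, $\pi_\star R\otimes_LM\cong\pi_\star X$.*

*Proof.* **Step 1: a retract.** The unit $T\to T\wedge R$ gives a map of arrows $\nu_T\to\nu_{T\wedge R}$. By associativity, the products $R\wedge R\to R$ and $R\wedge X\to X$ give a map back. The composite is the identity. So it suffices to prove that $\nu_{T\wedge R}$ is an isomorphism.

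**Step 2: two homology theories.** Put $F=W\otimes_LM$. By (2), $\nu_{T\wedge R}$ is a natural map
$$h(T):=D(T\wedge R)\otimes_LF\longrightarrow h'(T):=D(T\wedge R\wedge X).$$
Since $F$ is flat, both $h$ and $h'$ take cofibre sequences to exact sequences. Both take wedges to sums.

There is a cofibre sequence $EG_+\wedge T\to T\to\tilde EG\wedge T$, whose first term is built from free cells $G_+\wedge S^i$. It remains to treat free cells and spectra of the form $\tilde EG\wedge T$.

**Step 3: free cells.** For any $G$-spectrum $A$ we have $G_+\wedge A\simeq\operatorname{Map}(G_+,A)$, so $D(G_+\wedge A)=UA$. Under this identification, multiplication by $x\in DX$ becomes nonequivariant multiplication by $r(x)$. Since $rs=1$, the map $h(G_+)\to h'(G_+)$ is the product
$$W\otimes_LM\longrightarrow\pi_*(MU_{(2)}\wedge X^u).\tag{3}$$
This is an isomorphism because $MU\wedge MU$ is a free $MU$-module. The same applies to even suspensions of $G_+$. On odd suspensions both theories vanish, by evenness.

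**Step 4: both theories vanish on $\tilde EG\wedge T$.** By (F2), $v_n$ acts as zero on $D(\tilde EG\wedge T\wedge R\wedge R)$ through the last factor. It acts invertibly on $M$. Hence
$$h(\tilde EG\wedge T)=D(\tilde EG\wedge T\wedge R\wedge R)\otimes_LM=0.$$
Since $a^kv_n=0$ and $v_n$ is an equivalence on $X$, the map $a^k\wedge 1_X$ is null. So $\tilde EG\wedge X\simeq *$, and $h'(\tilde EG\wedge T)=0$.

This proves that $\nu_T$ is an isomorphism. For the last assertion, take $T=S^i$ for all $i\in\mathbb Z$. ∎

*Proof of Theorem A.* Landweber flatness of the 2-completed $BP$-cohomology of $Z$ implies that $E^*(Z)$ is Landweber exact [W99, Proposition 2.1]. As in [KLW], this nonequivariant fact is the only use of the hypothesis on $BP$. Thus $X=\operatorname{Map}(Z_+,\mathbb E)$ is admissible, and so is $\mathbb E$.

A point is an equivariant retract of $Y$, so $r$ is bijective for a point. We use it to identify $\mathbb E^{*\rho}$ with $E^*$.

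Since $y$ is a unit, condition (ii) says that $f^*r^{-1}=sf^*$ for some map
$$s:E^{2*}(Z)\to\mathbb E^{*\rho}(Z).$$
For $n=1$, it says this in degree 0, and we extend to all degrees using the unit $v_1$. Because $f^*$ is onto, $s$ is a map of $E^*$-algebras with $rs=1$.

Apply Proposition 1 to $\mathbb E$ and to $X$. It gives
$$\mathbb E^\star\otimes_{E^*}E^*(Z)\;\cong\;(R^\star\otimes_LE^*)\otimes_{E^*}E^*(Z)\;=\;R^\star\otimes_LE^*(Z)\;\cong\;\mathbb E^\star(Z).\tag{4}$$
The composite is the ring map $b\otimes z\mapsto b\,s(z)$.

Now pass to integer degrees. We have $RO(G)=\mathbb Z\oplus\mathbb Z(\lambda+\sigma)$, so $\mathbb E^\star(Z)/(y-1)=ER^*(Z)$, and likewise for a point. The quotient map sends $s(z)$ to $\widehat{s(z)}$. Reducing (4) modulo $y-1$ therefore gives
$$ER^*\otimes_{E^*}E^*(Z)\cong ER^*(Z),\qquad b\otimes z\mapsto b\,\widehat{s(z)}.\tag{5}$$

The map $\varphi(z)=\widehat{s(z)}$ is injective in each degree, since $rs=1$ and $y$ is a unit. If $n>1$, it sends distinct degrees to distinct degrees. It then identifies $E^*$ and $E^*(Z)$ with $\hat E^*$ and $\hat E^*(Z)$, so (5) is (1).

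If $n=1$, it identifies $E^0$ and $E^0(Z)$ with $\hat E^*$ and $\hat E^*(Z)$. Since $E^*(Z)=E^*\otimes_{E^0}E^0(Z)$, again (5) is (1). ∎

## 4. Proof of Theorem B

In Steps 2–4, the section served only to supply a natural map between $h$ and $h'$. After dualizing, such a map exists as soon as $r$ is onto.

We now use one further fact about Real bordism, which Theorem A did not need: the map $L\to DR$ is an isomorphism [HK, Theorem 2.28].

**Proposition 2.** *If $X$ is admissible and $r:DX\to M$ is onto, then $r$ is bijective.*

*Proof.* Keep the notation $F,h,h'$. Put $F'=W\otimes_LDX$, and let $p=1\otimes r:F'\to F$, which is onto. By (2), multiplication gives a natural map
$$\mu_T:D(T\wedge R)\otimes_LF'\longrightarrow h'(T).$$
Since $DR=L$, the second isomorphism in (2) says that $\mu_{S^0}$ is an isomorphism.

Write $P^\vee=\operatorname{Hom}(P,\mathbb Q/\mathbb Z)$, taken degreewise. This functor is exact and faithful, and
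$$(Q\otimes_LP)^\vee=\operatorname{Hom}_L(Q,P^\vee).$$
Since $F$ is flat, this formula shows that $F^\vee$ is an injective module, an observation of Lambek [Lam]. So the injection $p^\vee:F^\vee\to F'^\vee$ has an $L$-linear retraction $t$. Define a map of cohomology theories
$$\theta_T:\ h'(T)^\vee\xrightarrow{\ \mu_T^\vee\ }\operatorname{Hom}_L\bigl(D(T\wedge R),F'^\vee\bigr)\xrightarrow{\ t_*\ }\operatorname{Hom}_L\bigl(D(T\wedge R),F^\vee\bigr)=h(T)^\vee .$$

On a free cell, Step 3 shows that $\mu_T$ is $1\otimes p$ followed by the isomorphism $h(T)\cong h'(T)$ coming from (3). Since $tp^\vee=1$, the map $\theta_T$ is the dual of that isomorphism. On $\tilde EG\wedge T$ both theories vanish, by Step 4. So $\theta_T$ is an isomorphism for every $T$.

Take $T=S^0$. Then $\theta_{S^0}=t\circ\mu_{S^0}^\vee$, so $t$ is an isomorphism. Hence so are $p^\vee$ and $p$. Since $W$ is a nonzero free right $L$-module, $r$ is an isomorphism. ∎

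*Proof of Theorem B.* Apply Proposition 2 to $\operatorname{Map}(Z_+,\mathbb E)$. It shows that $r$ is bijective for $Z$. The proof of Theorem A now applies with $Y=Z$ and $f=1$. ∎

## 5. Proof of Theorem C

Write $K=K(n)$ for Morava K-theory. Ordinary homology and cohomology have $\mathbb Z_{(2)}$ coefficients unless indicated.

Let $\mathbb B_q$ be the Real form of $BP\langle q\rangle$ [HK]. It receives a $G$-map from $R$ that is onto on underlying homotopy groups. There are cofibre sequences
$$\Sigma^{(2^q-1)\rho}\mathbb B_q\xrightarrow{\ v_q\ }\mathbb B_q\longrightarrow\mathbb B_{q-1}.\tag{6}$$
Composing their boundary maps gives a $G$-map
$$\delta:\Sigma^{1+(q+1)\sigma}\mathbb B_0\longrightarrow\Sigma^{(2^{q+1}-1)\rho}\mathbb B_q .$$

Put $Y_{q,j}=\Omega^\infty\Sigma^{j\rho}\mathbb B_q$ for $0<j<2^{q+1}$. For the covers of $BO$ we use 2-local connective Real K-theory as the model of $\mathbb B_1$. Then $Y_{1,1},Y_{1,2},Y_{1,3}$ have underlying spaces $BU$, $BSU$, $BU\langle6\rangle$, localized at 2. These spaces and the equivariant map $\delta$ are the ones used in [KLW, §5].

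### Nonequivariant results quoted

**(N1)** If a space $A$ has homology of finite type and $K^*(A)$ is even, then $E^*(A)$ is even, is Landweber exact, and has no phantom classes. Here the completion convention is applied to $A$. See [RWY, §4 and Lemma 5.1].

**(N2)** $H_*(Y_{q,j})$ is free of finite type. It is spanned by the images of nonequivariant maps from finite products of copies of $\mathbb{CP}^\infty$. Indeed, [RW77] proves this for the spaces $\underline{BP}_{2j}$, and $Y_{q,j}$ is a retract of $\underline{BP}_{2j}$ for $j<2^{q+1}$ by [W75].

**(N3)** The following maps are injective on $K_*$:

* the Bockstein $K(\mathbb Z/2^e,q+1)\to K(\mathbb Z,q+2)$ ([RW80], and [JW, Appendix] for the prime 2);
* the map $K(\mathbb Z,q+2)\to Y_{q,2^{q+1}-1}$ given by $\delta$ [RWY, Proposition 1.16];
* the complexifications $BO\to BU$, $BSO\to BSU$ and $BSpin\to BSU$ [KLaW, Theorem 6.4].

**(N4)** (Used only for $BO\langle8\rangle$.) Applying $K_*$ to either of the sequences
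$$K(\mathbb Z/2,2)\to K(\mathbb Z,3)\xrightarrow{2}K(\mathbb Z,3),\qquad K(\mathbb Z/2,2)\to K(\mathbb Z,3)\to BO\langle8\rangle\to BSpin$$
gives an exact sequence of bicommutative Hopf algebras. See [RW80, JW] and [KLaW, §1] respectively.

### A criterion

**Proposition 3.** *Suppose that some $G$-map $f:EG\times Z\to Y=Y_{q,j}$ is injective on $K_*$ of the underlying spaces. Then $Z$ satisfies the hypotheses of Theorem B.*

*Proof.* By Step 4, a power of $a$ is null on $\mathbb E$. Hence $\operatorname{Map}(\tilde EG,\mathbb E)\simeq *$, that is, $\mathbb E$ is cofree. In particular $\mathbb E^\star(EG\times Z)=\mathbb E^\star(Z)$.

*First, $r$ is onto modulo 2 for $Y$.* The argument is a short form of the proof of [KLW, Theorem 2.6]. Let $P$ be a finite product of copies of $\mathbb{CP}^\infty$, with complex conjugation. By the Real orientation, the maps
$$D(P_+\wedge R)\to H_*(P),\qquad R^{j\rho}(P)\to MU_{(2)}^{2j}(P)\to BP\langle q\rangle^{2j}(P)$$
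are onto. The last two show that every map $P\to Y$ is homotopic to a $G$-map. So, by (N2), $D(Y_+\wedge R)\to H_*(Y)$ is onto.

Lift a basis of $H_*(Y)$ to $D(Y_+\wedge R)$. The underlying classes form an $L$-basis of the 2-local complex bordism of $Y$. Pairing with the lifts therefore gives a $G$-map
$$\operatorname{Map}(Y_+,\mathbb E)\longrightarrow\prod_i\Sigma^{-k_i\rho}\mathbb E$$
that is an underlying equivalence. Both sides are cofree, so it is a $G$-equivalence. For a point, $r$ is onto modulo 2, because $E^*/2$ is generated by the image of $L$ and by $v_n^{-1}$. The same follows for $Y$.

*Next, $r$ is onto modulo 2 for $Z$.* Let $C$ be the cofibre of the underlying map $Z\to Y$. The group $K^*(Y)$ is even and maps onto $K^*(Z)$, so $K^*(Z)$ and $K^*(C)$ are even. By (N1), $M=E^*(Z)$ is even and Landweber exact.

Also by (N1), $E^*(C)$ is even and has no 2-torsion, so $(E/2)^*(C)$ is even. Note that $E/2$ is unaffected by completion. It follows that $E^*(Y)/2\to M/2$ is onto. Writing $I\subseteq M$ for the image of $r$, we obtain
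$$M=I+2M.\tag{7}$$

*Finally, $I=M$.* By Landweber's filtration theorem (see [La]), the $E$-cohomology of a finite complex has a finite filtration by shifts of the modules $E^*/(v_0,\dots,v_{i-1})$. It thus has no nonzero 2-divisible subgroup. Since $M$ has no phantom classes, $M$ has no such subgroup either.

Let $c$ be the Weyl group action on $M$ in the diagonal degrees. It fixes $I$, and $r\circ\mathrm{transfer}=1+c$. By (7), $(1-c)M=2(1-c)M$, so $c=1$. Then $2M=(1+c)M\subseteq I$, and (7) gives $M=I$. ∎

It remains to find $f$ for each space. Such a map is a class in $\mathbb B_q^{j\rho}(EG\times Z)$. The spectrum $\mathbb B_0$ has underlying spectrum $H\mathbb Z_{(2)}$, with trivial action on $\pi_0$. Hence
$$\mathbb B_0^{\,i+k\sigma}(EG\times Z)=H^{i+k}\bigl(BG\times Z;\mathbb Z_{(2)}(k)\bigr),\tag{8}$$
where $G$ acts on $\mathbb Z_{(2)}(k)$ by $(-1)^k$.

### Eilenberg–Mac Lane spaces

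We choose a class in $H^{q+2}(BG\times Z;\mathbb Z_{(2)}(q+1))$ as follows.

* Let $Z=K(\mathbb Z,q+2)$ with $q$ odd. The coefficients are untwisted, and we pull back the fundamental class of $Z$.
* Let $Z=K(\mathbb Z/2^e,q+1)$ with $q$ odd or $e=1$. The coefficients are untwisted modulo $2^e$. We pull back the fundamental class and apply the twisted Bockstein.

By (8), applying $\delta$ to this class gives a $G$-map $f:EG\times Z\to Y_{q,2^{q+1}-1}$. It is injective on $K_*$ by (N3). This covers all three families.

### Covers of $BO$

Put $j=1$ for $BO$, $j=2$ for $BSO$ and $BSpin$, and $j=3$ for $\widetilde{BSpin}$ and $BO\langle8\rangle$. In each case complexification lifts to a nonequivariant map $Z\to Y_{1,j}$, and
$$\tilde H^k(Z)=0\qquad\text{for }k<2j-2.\tag{9}$$
For $\widetilde{BSpin}$, this holds because the space is 2-connected with $\pi_3=\mathbb Z/2$.

*The lift can be made equivariant.* Complexification $BO\to BU$ is a $G$-map, so it defines a class in $\tilde{\mathbb B}_1^0(EG_+\wedge Z)$. We divide this class by $v_1$ a total of $j$ times. By (6) and (8), the successive obstructions lie in
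$$\tilde H^{2i}\bigl(BG_+\wedge Z;\mathbb Z_{(2)}(i)\bigr),\qquad 0\le i<j .$$
By (9), each of these groups injects into $\tilde H^{2i}(Z)$. Also $\tilde H^{2i-1}(Z)=0$, so each nonequivariant division by $v_1$ is unique. The nonequivariant lift exists, so every obstruction vanishes. We obtain a $G$-map $f:EG\times Z\to Y_{1,j}$ whose underlying map is that lift.

*The lift is injective on $K_*$.* For $BO$, $BSO$ and $BSpin$ this is (N3).

For $\widetilde{BSpin}$, consider the fibration $K(\mathbb Z,3)\to BU\langle6\rangle\to BSU$. The fibre inclusion is injective on $K_*$, by (N3) with $q=1$. Choose a $K_*$-linear retraction of it. For any map $B\to BSU$, with pulled-back total space $B'$, we get a natural map
$$K_*B'\longrightarrow K_*B\otimes K_*BU\langle6\rangle\longrightarrow K_*B\otimes K_*K(\mathbb Z,3).$$
This is an isomorphism by induction on the cells of $B$, as in the Leray–Hirsch theorem. For $B=BSpin$ we have $B'=\widetilde{BSpin}$, because $c_2$ pulls back to $-p_1$. So injectivity for $BSpin\to BSU$ gives injectivity for $\widetilde{BSpin}\to BU\langle6\rangle$.

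For $BO\langle8\rangle$, let $J$ be the Hopf algebra kernel of $K_*BO\langle8\rangle\to K_*BU\langle6\rangle$. Since $K_*BSpin$ injects into $K_*BSU$, the kernel $J$ maps trivially to $K_*BSpin$. By (N4), it lies in the image of $K_*K(\mathbb Z,3)$, which is the Hopf algebra quotient
$$Q=K_*K(\mathbb Z,3)/\!/K_*K(\mathbb Z/2,2).$$
On the fibres $K(\mathbb Z,3)$, the map $BO\langle8\rangle\to BU\langle6\rangle$ is multiplication by $\pm2$, since $p_1$ is twice a generator of $H^4(BSpin;\mathbb Z)$. By (N4), multiplication by 2 embeds $Q$ in $K_*K(\mathbb Z,3)$. By (N3), the latter embeds in $K_*BU\langle6\rangle$. So $J$ is trivial and the map is injective.

Proposition 3 now applies to every space in the list. This proves Theorem C. ∎
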